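\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\mot}{^{\mathfrak m}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\QED}{\hfill{\bf QED}\medskip}

\begin{document}
\title{\bf Counting Ap\'ery-Like Identities for $\zeta(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating function of Bailey, Borwein and Bradley gives one
Ap\'ery-like series for each $\zeta(2n)$, and its known extensions give
$n$ such series with all exponents even. We prove that there are
exponentially many. We also show that, among the products of harmonic sums
which those authors searched, the $n$ known series span all the identities
that hold motivically, and hence all that exist if Grothendieck's period
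conjecture is true. In the same sense, the Borwein--Bradley formula for
$\zeta(4n+3)$ has no analogue in any other residue class modulo~$4$.
\end{abstract}

\section{Introduction}

Each of the classical series
\[
 \zeta(2)=3\sum_{k=1}^\infty\frac1{k^2\binom{2k}k},\qquad
 \zeta(3)=\frac52\sum_{k=1}^\infty\frac{(-1)^{k+1}}{k^3\binom{2k}k}
\]
is the constant term of several generating functions for zeta values. We
ask how many identities of this kind there are in each weight, and whether
the generating functions have found them all.

For odd arguments, the formula of Koecher~\cite{koecher} and
Leshchiner~\cite{lesh} for $\zeta(2n+3)$ and that of Borwein and
Bradley~\cite{bb,ag} for $\zeta(4n+3)$ are the cases $y=0$ and $x=0$ of
\begin{equation}\label{cohen}
 \sum_{k=1}^\infty\frac{k}{k^4-x^2k^2-y^4}
 =\frac12\sum_{k=1}^\infty\frac{(-1)^{k+1}}{k\binom{2k}k}\,
 \frac{5k^2-x^2}{k^4-x^2k^2-y^4}
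 \prod_{m=1}^{k-1}\frac{(m^2-x^2)^2+4y^4}{m^4-x^2m^2-y^4},
\end{equation}
a conjecture of Cohen established by Bradley~\cite{bradley} and
Rivoal~\cite{rivoal}. For even arguments, Bailey, Borwein and
Bradley~\cite{bbb} found and proved
\begin{equation}\label{bbb}
 \sum_{k=1}^\infty\frac1{k^2-x^2}
 =3\sum_{k=1}^\infty\frac1{\binom{2k}k(k^2-x^2)}
 \prod_{m=1}^{k-1}\frac{m^2-4x^2}{m^2-x^2}.
\end{equation}
This has since acquired a $q$-analogue~\cite{ppq} and a second
parameter~\cite{pp,tauraso}. Akhilesh~\cite{akh} derived it, along with many
relatives, from a general method of expanding multiple zeta values in
Ap\'ery-like sums. The widest extension we know in which only even powers of
the summation indices occur is
\begin{multline}\label{two}
 \sum_{k=1}^\infty\frac{3k^2+x^2-y^2}{k^2\binom{2k}k(k^2-x^2)}
 \prod_{m=1}^{k-1}\frac{(m^2-(x+y)^2)(m^2-(x-y)^2)}{m^2(m^2-x^2)}\\
 =\frac1{x^2-y^2}\left(\frac{x\sin\pi y}{y\sin\pi x}-1\right),\qquad |x|<1.
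\end{multline}
We claim no novelty for~(\ref{two}). Taking $(a,b,c,d)=(x+y,x-y,0,x)$ in an
identity of Au~\cite[Example~I]{au} shows that the left side is
$({}_2F_1(x+y,x-y;1+x;1)-1)/(x^2-y^2)$, and Gauss's theorem does the rest.
The case $y=x$ is~(\ref{bbb}), and $y=0$ is Leshchiner's formula for even
arguments.

For a composition $\mathbf a=(a_1,\dots,a_m)$ of $n\ge1$, put
\begin{equation}\label{S}
 S(\mathbf a):=\sum_{0<k_1<\dots<k_m}
 \frac1{k_1^{2a_1}\cdots k_m^{2a_m}\binom{2k_m}{k_m}}.
\end{equation}
We call $a_1,\dots,a_{m-1}$ the \emph{inner entries}. Let $E_n$ be the
rational vector space, of dimension $2^{n-1}$, with these compositions as a
basis, and extend $S$ linearly. Distinct elements of $E_n$ give distinct
series in the outer index $k_m$, because multiple polylogarithms in one
variable are linearly independent.

The part of degree $2n-2$ on the left of~(\ref{two}) is $S(W_n)$, where
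\begin{gather}
 W_n:=\sum_{\mathbf a}\mu_{a_1}\cdots\mu_{a_{m-1}}\nu_{a_m}\,\mathbf a,
 \label{W}\\
 \nu_1=3,\quad \mu_1=-x^2-2y^2,\qquad
 \nu_a=(4x^2-y^2)x^{2a-4},\quad\mu_a=-y^2\nu_a\quad(a\ge2).\nonumber
\end{gather}
Let $F_n\subset E_n$ be spanned by the coefficients of the $n$ monomials
$x^{2i}y^{2n-2-2i}$ in $W_n$. The polynomials $\mu_1^{n-j}\nu_j$,
$1\le j\le n$, are linearly independent, so $\dim F_n=n$. Thus~(\ref{bbb})
supplies one series for $\zeta(2n)$ and~(\ref{two}) supplies $n$. Our first
result is that there are far more. Define
\[
 \sum_{N\ge0}d_NT^N:=\frac1{1-T^2-T^3},\qquad d_N:=0\quad(N<0).
\]

\begin{thm}\label{many}
For every $n\ge1$ there are at least
\[
 1+d_{2n-4}+d_{2n-6}+d_{2n-8}
\]
linearly independent elements $w\in E_n$ such that $S(w)=\zeta(2n)$.
\end{thm}

The bound grows like a constant times $(1.7548\ldots)^n$. As Table~1 shows,
it first exceeds $n$ at $\zeta(12)$.

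\begin{table}[ht]\centering
\begin{tabular}{|l|rrrrrrrrrr|}\hline
Weight $2n$&2&4&6&8&10&12&14&16&18&20\\\hline
From (\ref{two})&1&2&3&4&5&6&7&8&9&10\\
From Theorem~\ref{many}&1&2&3&4&5&8&14&24&41&71\\\hline
\end{tabular}
\caption{Independent series for $\zeta(2n)$}
\end{table}

The search in~\cite{bbb} was confined to summands built from products of the
power sums $\sum_{j<k}j^{-2a}$. Power sums generate the symmetric functions,
so this is the subspace $C_n\subset E_n$ of elements whose coefficients do
not depend on the order of the inner entries. It contains $F_n$, and one
would like to know whether it contains any further identity.

For real numbers this is a transcendence problem. Already for $n=3$ it asks
whether $\pi^{-6}\sum_k k^{-6}\binom{2k}k^{-1}$ is irrational. However,
$S(w)$ has a natural lift $S\mot(w)$ to a ring of motivic periods, described
in Section~2. Every relation between the lifts holds between the numbers,
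and Grothendieck's period conjecture asserts the converse. For the lifts we
have a complete answer.

\begin{thm}\label{all}
For $w\in C_n$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $w\in F_n$;
\item[\rm(ii)] $S\mot(w)$ is a rational multiple of $\zeta\mot(2n)$;
\item[\rm(iii)] $S\mot(w)$ is a rational combination of motivic multiple
zeta values.
\end{itemize}
\end{thm}

Neither theorem assumes the period conjecture. It is needed only to transfer
Theorem~\ref{all} to the real numbers $S(w)$.

Section~2 turns the search for identities into linear algebra on words, and
Sections~3 and~4 prove the two theorems. Section~5 obtains the corresponding
result for Cohen's formula~(\ref{cohen}). We end with the questions about
$\zeta(4n)$, $\zeta(4n+1)$ and $\zeta(4n+2)$ left open in~\cite{bbb}.

\section{Discovering the Identities}

Sums such as~(\ref{S}) are known to be iterated integrals ending at a sixth
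root of unity~\cite{bbk,akh}. In place of an integer relation search we use
Brown's method~\cite{brown}, which detects relations by applying derivations
that lower the weight. We combine it with descent from sixth roots of unity,
a setting studied by Deligne~\cite{deligne} and Glanois~\cite{glanois}.

Put $z=2-q-1/q$, and let the letters $X$ and $Y$ stand for the forms $dq/q$
and $dz/z$. For a word $w$ let $I(w)$ be the iterated integral, with the
first letter integrated first, along the unit circle from $q=1$ to
$q=\omega:=e^{i\pi/3}$. On this arc $z$ runs from $0$ to $1$. We regularize
at $q=1$ by taking $\log|z|$ as the primitive of $Y$. Thus $I(Y^j)=0$ for
$j\ge1$, and $I(w)$ is real if $w$ contains an even number of letters $X$.

The functions $h_k=z^k/\binom{2k}k$ satisfy
$(q\,d/dq)^2h_k=k^2(h_k-h_{k-1})$. Hence integration against $X^2$ turns
$h_l$ into $-\sum_{k>l}h_k/k^2$, while integration against $Y$ turns $h_k$
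into $h_k/k$. We identify
\[
 \mathbf a=(-1)^mZ_{a_1}\cdots Z_{a_m},\qquad Z_a:=X^2Y^{2a-2},
\]
and call the $Z_a$ \emph{blocks}. Then $S=I$ on $E_n$. Starting instead from
$z^x$ gives, for $s\ge2$ and small $x$,
\begin{equation}\label{shift}
 \sum_{a\ge0}I(Y^aX^2Y^{s-2})\,x^a
 =-\binom{2x}x\sum_{k=1}^\infty\frac1{(k+x)^s\binom{2k+2x}{k+x}}.
\end{equation}
Write $E_0=\Q$, $E=\bigoplus_{n\ge0}E_n$ and $E_+=\bigoplus_{n\ge1}E_n$. Let
$\langle\,,\rangle$ be the pairing on $\Q\langle X,Y\rangle$ for which the
words are orthonormal. Reversing all words multiplies a Lie polynomial of
degree $r$ by $(-1)^{r-1}$. For $r\ge2$ such a polynomial $P$ does not
involve $X^r$ or $Y^r$, and modulo the second derived algebra it equals
$f(\ad X,\ad Y)[X,Y]$ for a unique commutative polynomial $f(\xi,\eta)$. We
call $f$ its \emph{symbol}, and note that
\begin{equation}\label{symbol}
 \langle X^{i+1}Y^{j+1},P\rangle=(-1)^j[\xi^i\eta^j]f.
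\end{equation}

Since $\omega$ and $1-\omega$ are units, our integrals are periods of mixed
Tate motives over $\mathbf Z[\omega]$. We use the following established
facts. For (M1)--(M3) see~\cite{dg,gon,brown} and the account
in~\cite[\S\S2--3]{glanois}.

\begin{itemize}
\item[(M1)] There is a $\Q$-algebra $\mathcal H$, graded by weight, with a
period homomorphism to $\mathbf C$. It contains a lift $t$ of $2\pi i$, and
lifts $I\mot(a;w;b)$ of the iterated integrals along paths between points
$a,b\in\{0,1,\infty,\omega\}$, with roots of unity as tangent vectors at the
punctures. These include the motivic multiple zeta values, and
$\zeta\mot(2n)\in\Q^\times t^{2n}$. The period conjecture says that the
period homomorphism is injective.

\item[(M2)] A graded Lie algebra $\mathfrak g$, free on one generator
$\partial_r$ of each degree $r\ge2$, acts on $\mathcal H$ by derivations
which lower the weight by their degree. The common kernel is $\Q[t]$.
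Conjugation of $\mathbf Z[\omega]$ induces an involution of $\mathfrak g$,
and we may take $\partial_r$ to have eigenvalue $(-1)^{r-1}$. The ideal
$\kk$ generated by the $\partial_r$ with $r$ even acts trivially on motives
defined over $\Q$, and so kills all motivic multiple zeta values. Elements
of degree less than $r$ kill $\zeta\mot(r)$ and
$\mathrm{Li}_r\mot(\omega)$. For odd $r$ we normalize
$\partial_r\zeta\mot(r)=1$.

\item[(M3)] For $\partial\in\mathfrak g$ of degree $r$, the sums
$\phi_{ab}=\sum_{|w|=r}\partial I\mot(a;w;b)\,w$ are Lie polynomials
independent of the paths. They satisfy $\phi_{ab}+\phi_{bc}=\phi_{ac}$, and
are compatible with conjugation and with the M\"obius maps permuting
$0,1,\infty$. Write $I\mot(w)=I\mot(1;w;\omega)$. Then
$\partial I\mot(w)=I\mot(\partial w)$ for the action of $\mathfrak g$ on
words given by
\begin{equation}\label{action}
 \langle\partial w,P\rangle=\langle w,DP+P\psi\rangle .
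\end{equation}
Here $\psi=\phi_{1\omega}$, and $D$ is the derivation for concatenation with
$DY=0$ and $DX=\delta:=[X-Y,\phi_{01}]$.

\item[(M4)] For $\partial=\partial_r$ with $r$ odd, the symbol of
$\phi_{01}$ is
\[
 -\frac{(\xi+\eta)^r-(\xi-\eta)^r-(2\eta)^r}{r\,(\xi-\eta)\,\eta}.
\]
\end{itemize}

To compare with the usual notation, the residues of $X\,dq/q+Y\,dz/z$ are
\[
 e_0=X-Y,\qquad e_1=2Y,\qquad e_\infty=-X-Y,
\]
and~(\ref{action}) is the infinitesimal form of Goncharov's coaction
formula. Fact (M4) is the gamma function formula for
associators~\cite{drinfeld,furusho}: it says that $e_1^je_0^{r-j}$ has
coefficient $(-1)^j\binom rj/r$ in $\phi_{01}$ for $0<j<r$. Our
regularization differs by a quarter turn from that given by a real unit
tangent vector. This multiplies $\sum I\mot(w)w$ on the left by
$\exp(\pm tY/2)$, which does not affect~(\ref{action}). We have
$I\mot(X)=t/6$ and $I\mot(Y)=0$, and we define $S\mot:=I\mot$ on $E_n$.

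Formula~(\ref{action}) says that $\partial$ acts on a word in two ways. It
replaces a factor $f$ (a run of consecutive letters) by
$\langle f,\delta\rangle X$, or it deletes a suffix $f$ with coefficient
$\langle f,\psi\rangle$. We attach subscripts to $D,\delta,\psi$ to indicate
the element of $\mathfrak g$. Two symmetries restrict these operations.

\medskip\noindent{\it Parity.} The map $q\mapsto1/q$ negates $X$, fixes $Y$
and takes $\omega$ to its conjugate. So an element of eigenvalue $+1$
preserves the parity of the number of letters $X$, and an element of
eigenvalue $-1$ reverses it. In particular, for odd $r$ the polynomial
$\psi_r$ is even in $X$ and $\delta_r$ is odd in $X$.

\medskip\noindent{\it Rotation.} If $\kappa\in\kk$ then
$\phi_{01}=\phi_{1\infty}=0$. Hence $\kappa$ only deletes suffixes, and
$\psi_\kappa=\phi_{0\omega}=\phi_{1\omega}=\phi_{\infty\omega}$. The map
$q\mapsto1/(1-q)$ fixes $\omega$ and permutes the punctures cyclically.
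Therefore $\psi_\kappa$ is invariant under
\[
 \tau:\quad X\mapsto\tfrac12(3Y-X),\qquad Y\mapsto-\tfrac12(X+Y).
\]

The symbol of $\delta_r$ is $\xi-\eta$ times the one in (M4), so for odd $r$
\begin{equation}\label{br}
 \langle XY^r,\delta_r\rangle=-\langle Y^rX,\delta_r\rangle
 =b_r:=\frac{2^r-2}r .
\end{equation}

\begin{lem}\label{nonzero}
Let $r\ge2$ be even. Then $\langle YX^{r-1},\psi_r\rangle\ne0$, and some
$\kappa\in\kk$ of degree $r$ has $\langle XY^{r-1},\psi_\kappa\rangle\ne0$.
\end{lem}

\pf Since $\psi_r=\phi_{0\omega}$ and $dz/z=2\,dq/(q-1)-dq/q$, the first
coefficient is $-2\partial_r\mathrm{Li}_r\mot(\omega)$. If it vanished, then
$\mathrm{Li}_r\mot(\omega)$ would lie in $\Q t^r$ and have a real period. But
$\operatorname{Im}\mathrm{Li}_r(\omega)
=\frac{\sqrt3}2(1+2^{-r}-4^{-r}-5^{-r}+\cdots)>0$.

A binary form of degree $0$, $2$ or $4$ which is invariant under a rotation
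of order three is a multiple of a power of the invariant quadratic form. So
for $r\le6$ the symbol of $\psi_r$ is $c(\xi^2+3\eta^2)^{r/2-1}$. We have
just seen that $c\neq0$, so $\kappa=\partial_r$ will do.

For larger $r$, note that by~(\ref{action})
\begin{equation}\label{raise}
 \psi_{[\kappa,\partial_3]}=D_3\psi_\kappa+[\psi_\kappa,\psi_3]
 \qquad(\kappa\in\kk).
\end{equation}
By parity $\psi_3$ is a multiple of $[X,[X,Y]]$. If the part of
$\psi_\kappa$ linear in $X$ is $c(\ad Y)^jX$, then by~(\ref{br}) that
of~(\ref{raise}) is $-2c(\ad Y)^{j+3}X$. Applying this twice takes us from
$r$ to $r+6$. \QED

The weight $2n$ part of $\mathcal H$ has Fibonacci dimension, of order
$(2.618\ldots)^n$, so its size alone forces no relation among our $2^{n-1}$
sums. The identities arise because parity makes most of the conditions
$\partial S\mot(w)=0$ vacuous. We now count those that remain.

\section{Proof of Theorem~\ref{many}}

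We first bound the dimension of $V_n:=\{w\in E_n:\kk w=0\}$. As a Lie
algebra, $\kk$ is generated by the brackets
\[
 \kappa=[\partial_{r_1},[\partial_{r_2},\dots
 [\partial_{r_l},\partial_{r_0}]\dots]],
 \qquad l\ge0,\quad r_0\text{ even},\quad r_1,\dots,r_l\text{ odd},
\]
since the subalgebra they generate is an ideal. Counted by degree, they have
generating function
\[
 \frac{T^2}{1-T^2}\Big(1-\frac{T^3}{1-T^2}\Big)^{-1}=\frac{T^2}{1-T^2-T^3}.
\]
Each has eigenvalue $-1$, so it deletes only suffixes containing an odd
number of letters $X$. A word of $E_n$ is a succession of pairs $XX$ and
$YY$, and such a suffix must begin in the middle of a pair $XX$. Hence the
brackets of even degree kill $E_n$, while each of the $d_{2j-1}$ brackets of
degree $2j+1$ maps $E_n$ into $E_{n-j-1}X$. Therefore
\begin{equation}\label{count}
 \dim V_n\ge2^{n-1}-\sum_{j=1}^{n-1}d_{2j-1}\dim E_{n-j-1}.
\end{equation}
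With $\Delta=(1-T)^2-T^3$ we have
\begin{equation}\label{bisect}
 \sum_{n\ge0} d_{2n}T^n=\frac{1-T}\Delta,\qquad
 \sum_{n\ge0} d_{2n+1}T^n=\frac T\Delta .
\end{equation}
The right side of~(\ref{count}) thus has generating function
\[
 \frac T{1-2T}-\frac{T^2}\Delta\cdot\frac{T(1-T)}{1-2T}=\frac T\Delta,
\]
and so $\dim V_n\ge d_{2n+1}$.

Next we treat the odd generators. For a sequence $\mathbf r=(r_1,\dots,r_l)$
of odd integers $\ge3$, with sum $|\mathbf r|$, put
$\partial_{\mathbf r}=\partial_{r_l}\cdots\partial_{r_1}$. There are
$d_{N-3}$ sequences of sum $N\ge1$, and $d_{2n}-1$ nonempty sequences whose
sum is even and at most $2n$.

Let $B$ be spanned by the words with an even number of letters $X$ in which
every $Y$ is preceded by a positive even number of letters $X$. Then
$E\subset B$. Replacing a factor that is odd in $X$ by $X$, or deleting a
suffix that is even in $X$, preserves $B$. So for $w\in V_n$ the element
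$\partial_{\mathbf r}w$ lies in $B$ and has a real integral. It is also
killed by $\kk$, because $\kk$ is an ideal.

In degree $3$ the space $B$ is spanned by $X^2Y$, which $\partial_2$ does
not kill. In degree $5$ it is spanned by $X^4Y$, $X^2YX^2$ and $X^2Y^3$.
Here $\partial_2$ kills the last two words and not the first, and by
Lemma~\ref{nonzero} some element of $\kk$ does not kill $X^2Y^3$. The
subspace killed by $\kk$ therefore has dimension at most one. Consequently,
for $w\in V_n$, the equation $\partial_{\mathbf r}w=0$ is automatic when
$|\mathbf r|=2n-3$, and is at most one linear condition when
$|\mathbf r|=2n-5$. Impose these $d_{2n-8}$ conditions. Appending $3$ to the
sequences of the first kind, and $3$ or $5$ to those of the second, gives
$d_{2n-6}+2d_{2n-8}$ distinct sequences of sum $2n$ or $2n-2$ for which now
$\partial_{\mathbf r}w=0$.

Finally, impose $I\mot(\partial_{\mathbf r}w)=0$ for all nonempty
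$\mathbf r$ with $|\mathbf r|\le2n$, in order of decreasing $|\mathbf r|$.
When we reach $\mathbf r$, the element $I\mot(\partial_{\mathbf r}w)$ is
already killed by every generator of $\mathfrak g$, so it lies in
$\Q t^{2n-|\mathbf r|}$. If $|\mathbf r|$ is odd it vanishes, since its
period is real. If $|\mathbf r|$ is even, its vanishing is at most one
linear condition, and no condition for the sequences just listed. We are
left with a space of dimension at least
\[
 d_{2n+1}-d_{2n-8}-(d_{2n}-1-d_{2n-6}-2d_{2n-8})
 =1+d_{2n-4}+d_{2n-6}+d_{2n-8},
\]
where $d_{2n+1}-d_{2n}=d_{2n-4}$ for $n\ge1$ follows from~(\ref{bisect}).

On this space $S\mot(w)$ is killed by $\mathfrak g$, so
$S(w)\in\Q\pi^{2n}=\Q\zeta(2n)$. On the space of all $w\in E_n$ with
$S(w)\in\Q\zeta(2n)$, the linear form $S(w)/\zeta(2n)$ is nonzero
by~(\ref{bbb}). That space therefore has a basis on which the form
equals~$1$. \QED

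\section{Proof of Theorem~\ref{all}}

Put $G_n:=\{w\in C_n:\partial_rw=0\text{ for all odd }r\}$. We first show
that (ii) and (iii) are each equivalent to $w\in G_n$, and then that
$G_n=F_n$.

\begin{lem}\label{inject}
If $v\in E_+Y$ is homogeneous and nonzero, then $\kappa v$ is a nonzero
element of $EX$ for some $\kappa\in\kk$ of even degree. Moreover $I\mot$ is
injective on $EX$ and on $E_+Y$.
\end{lem}

\pf Write $v=\sum_{j\ge1}v_jXY^{2j-1}$ with $v_j\in EX$, and take the least
$j$ with $v_j\ne0$. For $\kappa\in\kk$ of degree $2j$ we have
$\kappa v=\langle XY^{2j-1},\psi_\kappa\rangle v_j$, since the later terms
end in $Y^{2j}$. Lemma~\ref{nonzero} now gives the first claim.

Similarly, a homogeneous $v\in EX$ has the form
$cX^N+\sum_{j\ge1}v_jYX^{2j-1}$ with $v_j\in E_+Y$. If $j$ is least with
$v_j\ne0$, then $\partial_{2j}v$ is a nonzero multiple of $v_j$. If there is
no such $j$, then $I(v)=c(i\pi/3)^N/N!$. Injectivity follows by induction on
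the degree. \QED

\begin{lem}\label{cancel}
If $w\in C_n$ and $r$ is odd, then $\partial_rw\in E_+Y$.
\end{lem}

\pf A deleted suffix has odd length and is even in $X$. It therefore begins
in the middle of a pair $YY$ and leaves a word of $E_+Y$.

A replaced factor has even length and is odd in $X$. It therefore runs from
the middle of one pair to the middle of a pair of the other letter. So it is
$XgY$ or $Y\bar gX$, where $g$ is a word in $X^2,Y^2$ and $\bar g$ is its
reverse. In the first case the effect is to replace a string of whole blocks
$X^2gY^{2h}$, with $h\ge1$, by $X^2Y^{2h-1}$. In the second it is to replace
a string of whole blocks $X^2Y^{2h}\bar g$, which must be followed by another
block, by $X^2Y^{2h-1}$. These two strings consist of the same blocks in
opposite orders, and
$\langle Y\bar gX,\delta_r\rangle=-\langle XgY,\delta_r\rangle$. Since
$w\in C_n$, the terms in which the string is followed by another block
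cancel in pairs. The remaining terms lie in $E_+Y$. \QED

Suppose (iii) holds. Then $\kk$ kills $S\mot(w)$, and hence also
$\partial_rS\mot(w)$. By Lemmas~\ref{inject} and~\ref{cancel},
$\partial_rw=0$ for odd $r$, so $w\in G_n$. If $w\in G_n$ then (ii) holds,
because the even generators kill $E_n$. Clearly (ii) implies (iii).

\medskip\noindent{\it The inclusion $F_n\subset G_n$.}
Take the quaternion algebra over $\Q(x,y)$ with
\[
 \mathbf i^2=\alpha:=y^2/4,\qquad \mathbf j^2=\beta:=x^2-y^2/4,\qquad
 \mathbf k=\mathbf{ij}=-\mathbf{ji}.
\]
Let $\lambda$ be the homomorphism with
$\lambda X=(\mathbf j-3\mathbf i)/2$ and
$\lambda Y=(\mathbf i+\mathbf j)/2$. Lie polynomials act on quaternions by
$P\cdot p=\lambda(P)p-p\lambda(\tau P)$, and this extends to an action of
$\Q\langle X,Y\rangle$. Explicitly,
\[
\begin{array}{c|cccc}
 &1&\mathbf i&\mathbf j&\mathbf k\\\hline
 X&-3\mathbf i&-3\alpha-\mathbf k&0&-\beta\mathbf i\\
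 Y&\mathbf j&0&\beta+\mathbf k&\alpha\mathbf j
\end{array}
\]
Let $P$ be a word of length $2n-1$. Reading $P$ from the right, we see that
the $\mathbf i$-coordinate of $P\cdot1$ vanishes unless $XP\in E_n$. The
table also gives
\[
 XY^{2a-2}\cdot1=-\nu_a\mathbf i,\qquad
 XY^{2a-2}X\cdot\mathbf i=-\mu_a\mathbf i .
\]
Thus, by~(\ref{W}), that coordinate is $\langle W_n,XP\rangle$. For
$\kappa\in\kk$, rotation invariance gives $\psi_\kappa\cdot1=0$. Hence
$\kappa W_n=0$ whenever $\deg\kappa<2n$.

Now let $w\in F_n$, let $r$ be odd, and let $\kappa\in\kk$ have even degree.
If $r+\deg\kappa<2n$ then
$\kappa\partial_rw=\partial_r\kappa w+[\kappa,\partial_r]w=0$. Otherwise
$r+\deg\kappa>2n$ and the same conclusion is trivial.
Lemmas~\ref{inject} and~\ref{cancel} give $\partial_rw=0$, as required.

\medskip\noindent{\it The bound $\dim G_n\le n$.}
For odd $r$ put $c_{r,s}=\langle Y^{r-s}X^2Y^{s-2},\psi_r\rangle$, with
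$c_{r,s}=0$ if $r<s$.

\begin{lem}\label{const}
We have $\langle XY^4X^2Y,\delta_7\rangle=-6$, and
\[
\begin{array}{c|ccc}
 r&b_r&c_{r,2}&c_{r,4}\\\hline
 3&2&4/3&0\\
 5&6&19/3&22/9\\
 7&18&493/24&1423/72
\end{array}
\]
\end{lem}

\pf Write $\delta_7=[X-Y,\phi]$, and let $\phi(f)$ denote
$\langle f,\phi\rangle$. The first coefficient is
$\phi(Y^4X^2Y)+\phi(XY^4X^2)$. By parity the words $Y^5X^2Y$ and $XY^4X^3$
do not occur in $\delta_7$. This gives $\phi(Y^4X^2Y)=\phi(Y^5X^2)$ and
$\phi(XY^4X^2)=\phi(Y^4X^3)$. By (M4) the symbol of $\phi$ is
$-2(\xi+\eta)(\xi^2+3\eta^2)^2$. Reversal and~(\ref{symbol}) then yield
$-18+12=-6$.

For $s=2,4$ let $g_s=\sum_aI\mot(Y^aX^2Y^{s-2})x^a$. The only suffix of these
words that is odd in $X$ has odd length, so the even generators kill $g_s$.
For odd $r$ the only factor that can be replaced is $Y^rX$, and a deletion
leaves a power of $Y$. Hence
$\partial_rg_s=-b_rx^rg_s+c_{r,s}x^{r-s}$. Equivalently,
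\[
 \partial_r(\gamma g_s)=c_{r,s}x^{r-s}\gamma,\qquad
 \gamma:=\exp\sum_{r=3,5,\dots}b_r\zeta\mot(r)x^r .
\]
The series $\gamma$ has no term in $x^2$ or $x^4$. So for $r=3,5,7$ the
difference $[x^{r-s}]\gamma g_s-c_{r,s}\zeta\mot(r)$ is killed by
$\mathfrak g$. It has odd weight and a real period, so it vanishes.

We have $\log\binom{2x}x=\sum_{r\ge2}(2^r-2)\zeta(r)(-x)^r/r$. Thus,
by~(\ref{shift}), the period of $\gamma g_s$ is
\[
 -\Big(1+\frac{\pi^2x^2}6+\frac{19\pi^4x^4}{360}+\cdots\Big)
 \sum_{l\ge0}A_{s,l}\frac{x^l}{l!},\qquad
 A_{s,l}:=\sum_{k=1}^\infty
 \frac{d^l}{dx^l}\frac1{x^s\binom{2x}x}\bigg|_{x=k},
\]
where the first factor is even in $x$. The values we need are given by Sun
and Zhou~\cite[Table~3]{sz}, who credit some of them to Ablinger and to Hou
and Sun:
\begin{gather*}
 A_{2,1}=-\tfrac43\zeta(3),\qquad
 A_{2,3}=-38\zeta(5)+\tfrac43\pi^2\zeta(3),\\
 A_{2,5}=-2465\zeta(7)+\tfrac{380}3\pi^2\zeta(5)+4\pi^4\zeta(3),\\
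 A_{4,1}=-\tfrac{22}9\zeta(5),\qquad
 A_{4,3}=-\tfrac{1423}{12}\zeta(7)+\tfrac{22}9\pi^2\zeta(5).
\end{gather*}
On substitution the terms containing $\pi$ cancel, and the stated values
of $c_{r,s}$ remain. \QED

Let $R=\Q[u_1,u_2,\dots]$, and let $M$ be the free $R$-module on
$o_1,o_2,\dots$, where $u_j$ and $o_j$ have degree $j$. Send the word
$Z_{a_1}\cdots Z_{a_m}$ to $u_{a_1}\cdots u_{a_{m-1}}o_{a_m}$, and send words
outside $E_+$ to zero. The pairing then identifies $C_n$ with the dual of
$M_n$. For odd $r$ and $j\ge1$ let $\mathcal R_{r,j}\in M$ be the image of
\[
 X\delta_rY^{2j-1}+X^2Y^{2j-1}\psi_r .
\]
Its degree is $N=j+(r+1)/2$. Apply~(\ref{action}) with
$P=Z_{a_1}\cdots Z_{a_l}X^2Y^{2j-1}$. If $D_r$ acts on any $X$ but the last,
the resulting words end in $XY^{2j-1}$ and lie outside $E$. So every
$w\in G_n$ annihilates $u_{a_1}\cdots u_{a_l}\mathcal R_{r,j}$. Hence
$\dim G_n\le\dim Q_n$, where $Q$ is the quotient of $M$ by the submodule that
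the $\mathcal R_{r,j}$ generate.

Put $\bar Q=Q/(u_1,u_2)Q$ and $J=(u_1,u_2,\dots)\subset R$. The symbol of
$\delta_3$ is $2\eta^2-2\xi^2$, so the relations with $r=3$ are
\begin{equation}\label{r3}
 2o_N-2u_1o_{N-1}+\tfrac43u_{N-1}o_1=0\qquad(N\ge3).
\end{equation}
Thus $o_N=-\frac23u_{N-1}o_1$ in $\bar Q$ for $N\ge3$. It follows that the
degree $N$ part of $J\bar Q/J^2\bar Q$ is spanned by $u_{N-1}o_1$ and
$u_{N-2}o_2$. It also follows that, modulo $J^2\bar Q$, only the words $Z_N$,
$Z_{N-1}Z_1$ and $Z_{N-2}Z_2$ contribute to $\mathcal R_{r,j}$. Their
coefficients are $b_r$, $c_{r,2}$ and $c_{r,4}$, except that
$\langle XY^{r-3}X^2Y,\delta_r\rangle$ is added to the last when $j=1$. For
$r=5$ this extra term multiplies $u_2o_2$, which is zero in $\bar Q$.
Eliminating $o_N$, we find from $r=5$ and $r=7$ that, modulo $J^2\bar Q$,
\begin{align*}
 \tfrac73\,u_{N-1}o_1+\tfrac{22}9\,u_{N-2}o_2&\equiv0&&(N\ge4),\\
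 \tfrac{205}{24}\,u_{N-1}o_1+
 \big(\tfrac{1423}{72}-6\epsilon_N\big)u_{N-2}o_2&\equiv0&&(N\ge5),
\end{align*}
where $\epsilon_5=1$ and $\epsilon_N=0$ for $N>5$. The determinant is
$809/72$ for $N=5$ and $1817/72$ for $N>5$. For $N=4$ the first congruence
suffices, and for $N<4$ both spanning elements are zero.

Hence $J\bar Q=J^2\bar Q$, and the grading forces $J\bar Q=0$. So $Q$ is
generated over $\Q[u_1,u_2]$ by $o_1$ and $o_2$. Exactly $n$ of the monomials
$u_1^iu_2^lo_1$ and $u_1^iu_2^lo_2$ have degree $n$. Thus $\dim G_n\le n$,
and $G_n=F_n$. \QED

As a check, take $N=3$ in~(\ref{r3}). It says that
$w=\sum w_{\mathbf a}\mathbf a\in F_3$ must satisfy
$3w_{(3)}+3w_{(1,2)}=2w_{(2,1)}$. This agrees with the evaluations
\[
 S(3)-S(1,2)=\tfrac{313}{648}\zeta(6),\qquad
 S(3)+\tfrac32S(2,1)=\tfrac{163}{288}\zeta(6)
\]
in~\cite{bbb}.

\section{Identities for $\zeta(2n+1)$}

Define $S_-(\mathbf a)$ by inserting the factor $(-1)^{k_m}/k_m$
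in~(\ref{S}). In this section the integrals $I$ are taken along the real
segment from $1$ to $\rho=(3-\sqrt5)/2$. There $z$ runs from $0$ to $-1$, all
the integrals are real, and $S_-(w)=I(wY)$. We put $S_-\mot(w):=I\mot(wY)$.

Both $\rho$ and $1-\rho$ are units, and the conjugate of $\rho$ is $1/\rho$.
Facts (M1)--(M4) and the parity rule hold over $\mathbf Z[\rho]$, apart from
the clause about $\mathrm{Li}_r$, with a new list of generators~\cite{dg}.
These are $\partial_3,\partial_5,\dots$ of eigenvalue $+1$ and
$\partial'_1,\partial'_3,\partial'_5,\dots$ of eigenvalue $-1$. The latter
generate the ideal $\kk$, which still acts by deleting suffixes. There is no
rotation symmetry, and we use a crude estimate in its place. On the path,
\[
 -\frac{dq}q=\frac{d|z|}{2\sqrt{|z|}}\,\Big(1+\frac{|z|}4\Big)^{-1/2},
\]
and the last factor lies between $2/\sqrt5$ and $1$. Without that factor,
$I(Y^aX)$ would be $-(-2)^a$ and $I(Y^2X^2Y)$ would be $11/2$. The integrands
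have constant sign, so
\begin{equation}\label{est}
 \frac2{\sqrt5}\le\frac{I(Y^aX)}{-(-2)^a}\le1,\qquad
 I(Y^2X^2Y)\ge\frac{22}5 .
\end{equation}

By~(\ref{action}) and~(\ref{br}), the three elements
\[
 I\mot(X),\qquad I\mot(Y^2X),\qquad I\mot(Y^4X)+2\zeta\mot(3)I\mot(YX)
\]
are killed by every generator except possibly $\partial'_1$, $\partial'_3$,
$\partial'_5$ respectively. They have odd weight, and by~(\ref{est}) their
periods are real and nonzero, so these generators do not kill them. Using
reversal, and~(\ref{raise}) to raise the degree by $6$, we obtain for every
$j\ge0$ an element $\kappa\in\kk$ of degree $2j+1$ with $\psi_\kappa$ odd in
$X$ and $\langle XY^{2j},\psi_\kappa\rangle\ne0$.

Now argue as in Lemma~\ref{inject}. Write a nonzero homogeneous $v\in E_+$ as
$\sum_{j\ge0}v_jXY^{2j}$ with $v_j\in EX$, and take the least $j$ that
occurs. The corresponding $\kappa$ sends $v$ to a nonzero element of $EX$,
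and $\partial'_1$ then removes the final $X$. By induction, $I\mot$ is
injective on $E$.

Let $w\in C_n$ satisfy $S_-\mot(w)\in\Q\zeta\mot(2n+1)$. The cancellation in
Lemma~\ref{cancel} applies unchanged to $wY$, and the surviving terms now lie
in $E$. By injectivity, $\partial_r(wY)=0$ for $r<2n+1$. Pair this with the
words $Z_{a_1}\cdots Z_{a_l}X^2Y^{2j}$, $j\ge0$. We find that $w$ is a linear
form on a quotient $Q'$ of $M$. Its relations are obtained from
\[
 X\delta_rY^{2j}+X^2Y^{2j}\psi_r
\]
by keeping the words of $E_+Y$ and removing their last letter. For $r=3$
they read
\[
 2o_N-2u_1o_{N-1}+c_{3,3}\,u_{N-1}o_1=0\qquad(N\ge2).
\]
So $o_1$ generates $\bar Q'=Q'/(u_1,u_2)Q'$. Modulo $J^2\bar Q'$, the
relations with $r=5$ and $j\ge1$ become
\[
 6o_N+c_{5,3}\,u_{N-1}o_1\equiv(c_{5,3}-3c_{3,3})\,u_{N-1}o_1\equiv0
 \qquad(N\ge4).
\]
The argument of Lemma~\ref{const} applies with $s=3$, because the suffix
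$XY$ has even length and the $\partial'_r$ have odd degree. It gives
$I(X^2Y)=c_{3,3}\zeta(3)$ and $I(Y^2X^2Y)=c_{5,3}\zeta(5)$. Thus
$c_{3,3}=2/5$ by the classical series, while $c_{5,3}>4$ by~(\ref{est}). As
before $J\bar Q'=0$, so the monomials $u_1^iu_2^lo_1$ span $Q'$. There are
$\lceil n/2\rceil$ of these in degree $n$, and for even $n$ each is divisible
by $u_1$. We have proved

\begin{thm}\label{odd}
The elements $w\in C_n$ with $S_-\mot(w)\in\Q\zeta\mot(2n+1)$ form a space of
dimension at most $\lceil n/2\rceil$. If $n$ is even, every nonzero such $w$
involves a composition with an inner entry equal to $1$.
\end{thm}

The factors of the product in~(\ref{cohen}) are
$1-x^2/m^2+5y^4/m^4+\cdots$. Since $x^2$ and $y^4$ are algebraically
independent, (\ref{cohen}) yields $\lceil n/2\rceil$ independent identities
for $\zeta(2n+1)$. Under the period conjecture it therefore yields all the
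identities in $C_n$.

\section{Conclusion}

Theorems~\ref{all} and~\ref{odd} account for the unsuccessful searches
reported in~\cite{bbb}. The statements of uniqueness and nonexistence below
concern motivic identities in $C_n$. They apply to all identities in $C_n$ if
the period conjecture holds.

\begin{itemize}
\item[\bf 1.] The formulas for $\zeta(4),\dots,\zeta(10)$ with denominators
$17$, $163$, $1373$, $11143$ at the end of~\cite{bbb} do have a continuation.
They come from the case $y^2=-x^2/2$ of~(\ref{two}):
\[
 \sum_{k=1}^\infty\frac{2k^2+x^2}{k^2\binom{2k}k(k^2-x^2)}
 \prod_{m=1}^{k-1}\Big(1+\frac{9x^4}{4m^2(m^2-x^2)}\Big)
 =\frac4{9x^2}\Big(\frac{\sqrt2\sinh(\pi x/\sqrt2)}{\sin\pi x}-1\Big).
\]
In each weight this gives, up to a scalar, the only identity with no inner
entry~$1$. Indeed, an element of $F_n$ arises by applying a linear functional
to the coefficients of $W_n$. If it has no inner entry $1$, the functional
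kills every multiple of $\mu_1$, because the coefficients of $W_{n-1}$ span
the forms of their degree in $x^2,y^2$. So the functional is a multiple of
evaluation at $x^2=1$, $y^2=-1/2$.

\item[\bf 2.] The Borwein--Bradley formula for $\zeta(4n+3)$ uses only the
inner sums $\sum_{j<k}j^{-4a}$. No identity of that kind exists in even
weight $2n\ge8$, since the identity in item~1 involves the composition
$(3,n-3)$. By Theorem~\ref{odd}, no alternating identity of that kind exists
for any $\zeta(4n+1)$. These statements concern the factor
$\binom{2k}k^{-1}$. With a different hypergeometric factor,
Shalev~\cite{shalev} has found a generating function in $x^4$ for
$\zeta(4n+5)$.

\item[\bf 3.] Two problems remain in the larger space $E_n$. We have not
proved that the bound in Theorem~\ref{many} is exact, even motivically. Also,
our proof counts the new identities without writing them down, and it would
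be good to have a generating function for them.
\end{itemize}

\end{document}
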